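\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\ol}{\overline}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}

\begin{document}
\title[characteristic cycles and the segre cone]{reducible characteristic cycles for $\U(p,q)$ and the cone over $\bbP^1\times\bbP^1\times\bbP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
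We give a short proof of the theorem of Barchini, Somberg and Trapa on reducible characteristic cycles of Harish-Chandra modules for $\U(4,4)$ and $\U(6,6)$. Two rank conditions and a dimension count identify the relevant singularity with the cone of decomposable $2\times2\times2$ tensors. The multiplicity of the extra component is then a difference of two Euler characteristics, and it equals one.
\end{abstract}

\maketitle

\section{introduction}

The characteristic cycle of a Harish-Chandra module is a sum of conormal varieties to orbits on the flag variety. Its coefficients define the microlocal packets of Adams-Barbasch-Vogan \cite{abv}, and it is seldom easy to decide whether a given coefficient vanishes.

For Schubert varieties in Type A, Kazhdan-Lusztig \cite{kl} conjectured that only one conormal variety ever occurs. Kashiwara-Saito \cite{ks} gave a counterexample for $\GL(8,\bbC)$, and Williamson \cite{williamson} gave one for $\GL(12,\bbC)$ in which two components have the same moment map image. Barchini-Somberg-Trapa \cite{bst} found analogues of both for orbits of $\GL(p,\bbC)\times\GL(q,\bbC)$, that is, for Harish-Chandra modules for $\U(p,q)$. (See \cite{gjl} for a family of such orbits whose characteristic cycles are irreducible.)

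The argument of \cite{bst}, the only one we know of, has three parts. The equations of Wyser-Yong \cite{wy} for an orbit closure are restricted to a normal slice and reduced with Macaulay2, with a sketch of a hand calculation. Reducibility is then deduced from a theorem of Braden \cite{braden}, whose hypothesis is verified by introducing an auxiliary group and computing the stabilizer of a covector. Finally the moment map images are obtained from Garfinkle's algorithm \cite{garfinkle} and a theorem of Trapa \cite{trapa}.

The aim of this note is to prove the same theorem (Theorem \ref{t:main}) without any of these tools. The singularity turns out to be a familiar one, the cone
\[
Z=\{u\otimes v\otimes w\}\subset\bbC^2\otimes\bbC^2\otimes\bbC^2 .
\]
Two evident rank conditions place the slice of the orbit closure inside $Z$, and equality follows by comparing dimensions, so defining equations for the orbit closure are never needed. The intersection cohomology stalk of $Z$ at the origin has Euler characteristic $3$ and the complex link has Euler characteristic $2$, so the extra component occurs with multiplicity $3-2=1$. The moment map images are read off from the conormal spaces that give the dimensions of the orbits.

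The choice of normal slice, and the idea of deducing the $\U(6,6)$ case from the $\U(4,4)$ case, are taken from \cite{bst}. That $Z$ itself has reducible characteristic cycle is also known, since it follows from work of Perlman \cite{perlman}. We use no result of either paper.

Section \ref{s:slices} fixes notation and recalls the standard description of multiplicities by normal slices. Section \ref{s:main} states and proves the theorem, and ends with a comparison with earlier calculations.

\section{normal slices}
\label{s:slices}

\subsection{$K$ orbits}
\label{s:korbits}
Let $V=V_+\oplus V_-$ be a complex vector space with $\dim V_+=p$, $\dim V_-=q$ and $n=p+q$. Let $\theta$ act on $V_\pm$ by $\pm1$. Put $K=\GL(V_+)\times\GL(V_-)$, and let $\frp$ be the space of endomorphisms of $V$ that anticommute with $\theta$. Let $\caB$ be the variety of complete flags $F=(F_1\subset\cdots\subset F_n)$ in $V$.

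The trace form identifies $T_F^*\caB$ with $\frn_F=\{x\mid xF_i\subset F_{i-1}\text{ for all }i\}$. The moment map is the proper map $\mu(F,x)=x$, and the conormal space at $F$ to the orbit $Q=K\cdot F$ is $\frc_F=\frn_F\cap\frp$. Hence
\begin{equation}
\label{e:conormal}
\dim Q=\binom n2-\dim\frc_F,\qquad \mu(\ol{T_Q^*\caB})=\ol{K\cdot\frc_F}.
\end{equation}

A \emph{clan} is a string of $n$ symbols, each of which is a sign or a label occurring exactly twice, such that the signs add up to $p-q$. Call a basis $e_1,\dots,e_n$ \emph{adapted} to a clan $\delta$ if $\theta e_i=\pm e_i$ when the $i$th symbol is $\pm$, and $\theta e_i=e_j$ when distinct positions $i,j$ carry the same label. Two adapted bases differ by an element of $K$, so their flags $F_i=\langle e_1,\dots,e_i\rangle$ form a single $K$ orbit $Q_\delta$. This is the parametrization of \cite[Theorem 2.2.8]{yamamoto}, whose standard representatives are adapted bases up to rescaling.

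Suppose $\delta$ has no signs, so that $\theta e_i=e_{\sigma(i)}$ for an involution $\sigma$ without fixed points. In the adapted basis, a matrix $x$ lies in $\frp$ if and only if $x_{\sigma(i)\sigma(j)}=-x_{ij}$ for all $i,j$. So in terms of matrix units,
\begin{equation}
\label{e:span}
\frc_F=\mathrm{span}\,\{E_{ij}-E_{\sigma(i)\sigma(j)}\mid i<j,\ \sigma(i)<\sigma(j)\}.
\end{equation}

\subsection{Characteristic cycles}
\label{s:cc}
Let $Y$ be an irreducible closed subvariety of a smooth variety $M$, and let $O\subset Y$ be smooth, connected and locally closed. Write $m(O,Y)$ for the coefficient of $[\ol{T_O^*M}]$ in the characteristic cycle of the intersection cohomology sheaf of $Y$ with coefficients in $\bbC$. This coefficient is the Euler characteristic of the normal Morse data along $O$; see \cite[II.6.A]{gm} or \cite[Section 2]{massey}. We need two standard consequences.

\smallskip
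\noindent(M1) The number $m(O,Y)$ depends only on the analytic germ of $(Y,O)$ at a general point of $O$. It does not change if $Y$ and $O$ are multiplied by the same connected complex manifold, and it is $1$ if $O$ is open in $Y$.

\smallskip
\noindent(M2) If $Y\subset\bbC^N$ is a cone of dimension $d$ that is smooth away from $0$, and $\xi$ is a general linear form, then
\[
(-1)^d\,m(\{0\},Y)=\sum_{k<d}(-1)^k\dim H^k(Y\setminus\{0\},\bbC)\;-\;\chi\bigl(Y\cap\xi^{-1}(1)\bigr).
\]

\smallskip
\noindent In (M2) the sum is the Euler characteristic of the unshifted intersection cohomology stalk at an isolated singular point, and $Y\cap\xi^{-1}(1)$ is homotopy equivalent to the complex link by scaling.

Now let $O$ be a $K$ orbit contained in an orbit closure $\ol Q\subset\caB$. Let $S$ be a \emph{normal slice} to $O$ at $F$, that is, a smooth subvariety through $F$ with $T_FO\oplus T_FS=T_F\caB$. Choose a complex submanifold $D\subset K$ through the identity that maps isomorphically onto a neighborhood of $F$ in $O$. The action map $D\times S\to\caB$ is biholomorphic near $(1,F)$, and the preimage of $\ol Q$ is $D\times(\ol Q\cap S)$. So (M1) gives
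\begin{equation}
\label{e:slice}
m(O,\ol Q)=m(\{F\},\ol Q\cap S).
\end{equation}

\section{main results}
\label{s:main}

As usual $\CV$ denotes the support of the characteristic cycle $\CC$. Set
\[
\eta=(12324341),\qquad\gamma=(12213443).
\]
Apart from the exact value of the multiplicities, the following is \cite[Theorem 3.1]{bst}.

\begin{theorem}
\label{t:main}
\begin{enumerate}
\item[(a)] For $p=q=4$, the orbits $Q_\eta$ and $Q_\gamma$ have dimensions $24$ and $20$, and $m(Q_\gamma,\ol{Q_\eta})=1$. In particular
\[
\CV(\IC^\cdot(Q_\eta,\bbC))\supset\ol{T^*_{Q_\eta}\caB}\cup\ol{T^*_{Q_\gamma}\caB}.
\]
Moreover
\begin{equation}
\label{e:mua}
\mu(\ol{T^*_{Q_\eta}\caB})\supsetneq\mu(\ol{T^*_{Q_\gamma}\caB}).
\end{equation}
\item[(b)] For $p=q=6$, the orbits $Q$ and $Q'$ with clans $({+}{+}\,\eta\,{-}{-})$ and $({+}{+}\,\gamma\,{-}{-})$ have dimensions $42$ and $38$, and $m(Q',\ol Q)=1$. In particular
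\[
\CV(\IC^\cdot(Q,\bbC))\supset\ol{T^*_{Q}\caB}\cup\ol{T^*_{Q'}\caB}.
\]
Moreover
\begin{equation}
\label{e:mub}
\mu(\ol{T^*_{Q}\caB})=\mu(\ol{T^*_{Q'}\caB}).
\end{equation}
\end{enumerate}
\end{theorem}

The clans in (b) are written $1^+2^+(34546563)7^-8^-$ and $1^+2^+(34435665)7^-8^-$ in \cite{bst}. We treat the dimensions and multiplicities first, and prove \eqref{e:mua} and \eqref{e:mub} in Section \ref{s:moment}.

\subsection{Proof of Theorem \ref{t:main}(a)}
\label{s:proofa}
The involution of $\eta$ is $(18)(24)(36)(57)$. By \eqref{e:span}, in a basis adapted to $\eta$ the conormal space consists of the matrices
\begin{equation}
\label{e:ceta}
a(E_{23}-E_{46})+b(E_{35}-E_{67})+c(E_{25}-E_{47})+d(E_{27}-E_{45}).
\end{equation}
In a basis adapted to $\gamma$ we have $\theta=\mathrm{diag}(J,J)$, where $J$ is the antidiagonal $4\times4$ permutation matrix. The conormal space consists of the matrices
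\begin{equation}
\label{e:cgamma}
\begin{pmatrix}0&X\\0&0\end{pmatrix},\qquad X\in\frs:=\{X\in M(4,\bbC)\mid JXJ=-X\}.
\end{equation}
These spaces have dimensions $4$ and $8$, so $\dim Q_\eta=24$ and $\dim Q_\gamma=20$.

Write the elements of $\frs$ as
\begin{equation}
\label{e:X}
X=\begin{pmatrix}
a_3&a_4&-b_4&-b_3\\
a_1&a_2&-b_2&-b_1\\
b_1&b_2&-a_2&-a_1\\
b_3&b_4&-a_4&-a_3
\end{pmatrix},\quad
A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix},\quad
B=\begin{pmatrix}b_1&b_2\\b_3&b_4\end{pmatrix}.
\end{equation}
The pair $(A,B)$ identifies $\frs$ with $\bbC^2\otimes\bbC^2\otimes\bbC^2$. The cone $Z$ of decomposable tensors, which is irreducible of dimension $4$, becomes the set of pairs $(w_1uv^{t},\,w_2uv^{t})$ with $u,v,w\in\bbC^2$.

Fix a basis $e_1,\dots,e_8$ adapted to $\gamma$, with flag $F$. For $X\in\frs$ put
\[
N_X=\frac12\begin{pmatrix}0&0\\JX&0\end{pmatrix}\in\frp,\qquad f_i=(1+N_X)e_i,
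\]
and let $F^X$ be the flag of $f_1,\dots,f_8$. The flags $F^X$ form a linear subspace $S\simeq\frs$ of the big cell centered at $F$. The $N_X$ are the transposes of the matrices \eqref{e:cgamma}, and the trace form pairs the two spaces perfectly. Hence $S$ is a normal slice to $Q_\gamma$ at $F$. Since $N_X^2=0$ and $N_X\theta=-\theta N_X$, the matrix of $\theta$ in the basis $f_1,\dots,f_8$ is
\begin{equation}
\label{e:theta}
(1-N_X)\,\theta\,(1+N_X)=\theta\,(1+2N_X)=\begin{pmatrix}J&0\\X&J\end{pmatrix}.
\end{equation}

\begin{lemma}
\label{l:slice}
Under the identification $S\simeq\frs$, we have $\ol{Q_\eta}\cap S=Z$.
\end{lemma}

\begin{proof}
For any flag, $\theta$ induces maps $F_2\to V/F_4$ and $F_4\to V/F_6$. In a basis adapted to $\eta$, the first four vectors are sent by $\theta$ to the eighth, fourth, sixth and second. So both maps have rank one on $Q_\eta$, and rank at most one on $\ol{Q_\eta}$.

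By \eqref{e:theta}, at $F^X$ these maps are given by the first two columns and the last two rows of $X$. By \eqref{e:X}, the two rank conditions say that all rows of $A$ and $B$ are multiples of one vector $v^t$, and that all columns of $A$ and $B$ are multiples of one vector $u$. Thus $\ol{Q_\eta}\cap S\subset Z$.

The intersection is not empty. Take all $a_i=0$ and all $b_i=1$. Then
\[
\theta f_1=f_4+f_7+f_8,\quad\theta f_2=f_3+f_7+f_8,\quad\theta f_3=f_2-f_5-f_6,\quad\theta f_5=f_8,
\]
so the basis
\[
f_1,\quad f_2-f_1,\quad f_3,\quad f_3-f_4,\quad f_5-f_1,\quad f_2-f_5-f_6,\quad-f_4-f_7,\quad f_4+f_7+f_8
\]
is adapted to $\eta$. Its flag is $F^X$.

Since $\ol{Q_\eta}$ has codimension $4$ in the smooth variety $\caB$, the nonempty closed subset $\ol{Q_\eta}\cap S$ of $S$ has dimension at least $8-4=4$. It is therefore all of $Z$.
\end{proof}

\begin{lemma}
\label{l:cone}
We have $m(\{0\},Z)=1$.
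\end{lemma}

\begin{proof}
Let $P=\bbP^1\times\bbP^1$, and let $\caE\simeq\caO(-1,-1)^{\oplus2}$ be the vector bundle on $P$ with fiber $u\otimes v\otimes\bbC^2$ at $([u],[v])$. Then $Z\setminus\{0\}$ is the complement of the zero section of $\caE$. In particular it is smooth, and (M2) applies with $d=4$.

Two general curves of bidegree $(1,1)$ on $P$ meet transversally in two points, so the Euler class of $\caE$ has degree $2$. The Gysin sequence gives $H^k(Z\setminus\{0\})=H^k(P)$ for $k\le2$, and
\[
H^3(Z\setminus\{0\})=\ker\bigl(H^0(P)\xrightarrow{\ 2\ }H^4(P)\bigr)=0.
\]
The sum in (M2) is thus $1-0+2-0=3$.

The restriction of a general linear form $\xi$ to $\caE$ is a general pair of forms of bidegree $(1,1)$. So $\xi$ vanishes identically on exactly two fibers of $\caE$, and in every other fiber $\xi=1$ defines an affine line. Hence $Z\cap\xi^{-1}(1)$ is an affine line bundle over the complement of two points in $P$, and its Euler characteristic is $4-2=2$. Therefore $m(\{0\},Z)=3-2=1$.
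\end{proof}

The two lemmas and \eqref{e:slice} give $m(Q_\gamma,\ol{Q_\eta})=1$. \qed

\subsection{Proof of Theorem \ref{t:main}(b)}
\label{s:proofb}
Let $p=q=6$. The flags with $F_2\subset V_+\subset F_{10}$ form a smooth closed $K$ stable subvariety of $\caB$ that contains $Q$ and $Q'$. Map it to the variety of quadruples $(F_1,F_2,F_{10},F_{11})$ subject to the same condition. This base is the product of a partial flag variety of $V_+$ and one of $V/V_+$, each of dimension $5+4$. So it is a single $K$ orbit $K/K_0$ of dimension $18$.

The fiber is the flag variety of $F_{10}/F_2$. On this space $\theta$ has signature $(4,4)$, and $K_0$ acts through a surjection onto $\GL(4,\bbC)\times\GL(4,\bbC)$. From the definition of adapted bases,
\[
Q=K\times_{K_0}Q_\eta,\qquad Q'=K\times_{K_0}Q_\gamma.
\]
Thus $\dim Q=42$ and $\dim Q'=38$, and $(\ol Q,Q')$ is locally the product of $(\ol{Q_\eta},Q_\gamma)$ with a manifold. By (M1) and part (a), $m(Q',\ol Q)=1$. \qed

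\subsection{Moment map images}
\label{s:moment}
For $x\in\frp$, a \emph{string of type $k_\pm$} is a sequence $v,xv,\dots,x^{k-1}v$ with $v\in V_\pm$ and $x^kv=0$. If two elements of $\frp$ admit bases of $V$ made of strings of the same types, then the map matching the bases lies in $K$ and conjugates one element to the other. So by \eqref{e:conormal}, each moment map image is determined by the type of a general conormal vector.

\begin{proof}[Proof of \eqref{e:mua}]
A general $X\in\frs$ is invertible, since $\mathrm{diag}(1,1,-1,-1)\in\frs$. The matrix \eqref{e:cgamma} then has type $2_+2_+2_-2_-$, with strings starting at $e_5\pm e_8$ and $e_6\pm e_7$.

The matrix $x$ in \eqref{e:ceta} kills $e_1,e_2,e_4,e_8$, and
\[
x(e_5\pm e_7)\in b(e_3\mp e_6)+\langle e_2,e_4\rangle,\qquad x^2(e_5\pm e_7)=ab(e_2\pm e_4).
\]
For $ab\ne0$ it therefore has type $3_+3_-1_+1_-$, with strings starting at $e_5\pm e_7$ and $e_1\pm e_8$.

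The second type degenerates to the first. On the span of independent vectors $v_1,v_3\in V_\pm$ and $v_2,v_4\in V_\mp$, define $x_t$ by
\[
v_1\mapsto v_2,\qquad v_2\mapsto tv_3,\qquad v_3\mapsto0,\qquad v_4\mapsto v_3.
\]
For $t\neq0$ this has type $3_\pm1_\mp$, with strings starting at $v_1$ and $v_2-tv_4$. For $t=0$ it has type $2_+2_-$. The direct sum over both choices of sign gives the inclusion in \eqref{e:mua}. The inclusion is strict because $x^2$ vanishes identically on the right side of \eqref{e:mua} and not on the left.
\end{proof}

\begin{proof}[Proof of \eqref{e:mub}]
Let $F$ be the flag of a basis adapted to $({+}{+}\,\delta\,{-}{-})$, where $\delta$ is $\eta$ or $\gamma$. Let $V'=\langle e_3,\dots,e_{10}\rangle$, so that
\[
V_+=\langle e_1,e_2\rangle\oplus V'_+,\qquad V_-=V'_-\oplus\langle e_{11},e_{12}\rangle.
\]
An element of $\frp$ is a pair of maps $\alpha\colon V_-\to V_+$ and $\beta\colon V_+\to V_-$. It lies in $\frc_F$ exactly when, in these decompositions,
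\[
\alpha=\begin{pmatrix}*&*\\\alpha'&*\end{pmatrix},\qquad\beta=\begin{pmatrix}0&\beta'\\0&0\end{pmatrix},
\]
where the starred blocks are arbitrary and $x'=(\alpha',\beta')$ is a conormal vector to $Q_\delta$ as in \eqref{e:ceta} or \eqref{e:cgamma}.

Both of the types found in the previous proof show that, for general $x'$, the maps $\alpha'$ and $\beta'$ have rank $2$ and $\beta'\alpha'\beta'=0$. A general $\alpha$ is then invertible, because the starred blocks can be chosen to map $\ker\alpha'$ onto $\langle e_1,e_2\rangle$, and $\langle e_{11},e_{12}\rangle$ onto a complement of $\mathrm{im}\,\alpha'$ in $V'_+$. Also $\beta\alpha\beta=0$, since its only possible nonzero block is $\beta'\alpha'\beta'$. So for either $\delta$, a general element of $\frc_F$ lies in
\[
\Omega=\{(\alpha,\beta)\mid\alpha\text{ is invertible},\ \mathrm{rank}(\alpha\beta)=2,\ (\alpha\beta)^2=0\}.
\]
This set is a single $K$ orbit. Indeed $\GL(V_+)$ brings $\alpha\beta$ to Jordan form, and then $\GL(V_-)$ moves $\alpha$ to any chosen isomorphism without changing $\alpha\beta$. By \eqref{e:conormal}, both sides of \eqref{e:mub} equal $\ol\Omega$.
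\end{proof}

This completes the proof of Theorem \ref{t:main}.

\subsection{Relation with earlier calculations}
The variety found by elimination in \cite[Lemma 3.3]{bst} is defined by two rank conditions in coordinates $x_i,y_i$. They become the conditions defining $Z$ on setting
\[
A=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix},\qquad B=\begin{pmatrix}y_4&y_3\\y_2&y_1\end{pmatrix},
\]
although the variety is not identified there as a Segre cone. The two conditions on flags in Lemma \ref{l:slice} are among those in \cite{wy}, and we needed only the elementary fact that they hold on the orbit closure. Describing a slice by the matrix of $\theta$, as in \eqref{e:theta}, is close to the approach of Woo-Wyser-Yong \cite{wwy}, who work with slices in $G/K$. Section \ref{s:proofb} is the case of \cite[Proposition 2.4]{bst} that is needed here.

Perlman \cite{perlman} shows that the Fourier transform of the simple $\mathcal D$-module attached to $Z$ has full support, which gives $m(\{0\},Z)\ne0$ by a different route. The Euler number $2$ in Lemma \ref{l:cone} may be compared with the intersection form of determinant $-2$ in Braden's example of torsion in type $D_4$ \cite[Appendix]{wb}.

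\end{document}
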